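\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\flow}{\leftharpoonup}
\newcommand{\p}{\mathbin{\scriptstyle\bullet}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Logspace}{\textup{\textsc{Logspace}}}
\newcommand{\NLogspace}{\textup{\textsc{NLogspace}}}
\newcommand{\coNLogspace}{\textup{\textsc{co-NLogspace}}}

\begin{document}

\title{Nilpotency and Logarithmic Space: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aubert and Bagnol characterized \NLogspace{} by observations, which are
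programs written in an algebra based on unification, and \Logspace{} by the
isometric ones. We give a simpler proof of both characterizations.

An observation accepts when it halts from every configuration. We show that
the classical tour of a computation tree, which makes a deterministic machine
reversible by doubling its states, preserves this condition exactly. All the
programming can therefore be done irreversibly, with no appeal to reversible
Turing machines. The only external theorem we use is
$\NLogspace=\coNLogspace$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Geometry of Interaction and Implicit Complexity}
In geometry of interaction, a program and its input are two elements of one
algebra, and termination is the nilpotency of their product.
Girard~\cite{Gir12} proposed to describe complexity classes by choosing the
subalgebra in which programs live. Aubert and Seiller~\cite{AS16a,AS16b}
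developed this idea for logarithmic space, with programs built from finite
permutations.

\subsection*{Unification}
Aubert and Bagnol~\cite{AB18} moved the construction to an algebra of
first-order terms, where the product is computed by unification. Their main
theorem says that the programs built from permutations, called
$\mathfrak S$-observations, recognize exactly \NLogspace, and that the
isometric ones recognize exactly \Logspace.

\subsection*{Reversibility}
The delicate part is to find an isometric observation for a language in
\Logspace, because two demands pull against each other. Nilpotency concerns
all configurations, including meaningless ones, and the natural way to handle
those is to erase the memory and restart. Isometry means reversibility, which
forbids erasing.

The argument outlined in~\cite{AB18} starts from a reversible Turing machine,
supplied by the theorem of Lange, McKenzie and Tapp~\cite{LMT00}. It converts
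this machine to a multi-head automaton, adds a restart, and reorganizes the
heads. Each stage must then be kept reversible. For the first stage this is
the subject of a separate paper~\cite{Axe12}, and for the second it runs into
the conflict just described.

\subsection*{Contribution and Outline}
We remove the conflict by meeting the two demands in the opposite order. A
four-line program, which erases freely, deals with meaningless configurations.
A single rewiring of its transition table then makes it reversible. The
rewiring is classical~\cite{Sip80,KW97,Mor13,KO20}. Our point is that it
preserves, in both directions, the property of halting from \emph{every}
configuration (Lemma~\ref{lem:tour}).

Section~\ref{sec:algebra} recalls the algebra. Section~\ref{sec:words} reduces
nilpotency to the acyclicity of a finite graph, which also shows that
acceptance does not depend on how the input is represented.
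Section~\ref{sec:space} proves the two halves of the main theorem,
Theorems~\ref{thm:sound} and~\ref{thm:complete}.

We start from ordinary Turing machines and use no lemma of~\cite{AB18}. That
article invokes four complexity results: reversible simulation~\cite{LMT00},
the characterization by multi-head automata~\cite{Har72}, matching in
logarithmic space~\cite{DKM84}, and the Immerman--Szelepcs\'enyi theorem. We
invoke only the last, which the statement itself implies
(Remark~\ref{rem:IS}).

\section{The Algebra of Wirings}\label{sec:algebra}

\subsection{Terms and Flows}

\begin{nota}
Terms are first-order terms over a signature that has infinitely many
constants and a binary symbol $\p$, written infix and associated to the right.
A term is \emph{closed} if it has no variable, and a substitution is closed if
its values are. Two unifiable terms have a \emph{most general unifier} (MGU):
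their unifiers are exactly its instances.
\end{nota}

\begin{defi}[flows]
A \emph{flow} $u\flow v$ is a pair of terms with the same variables, taken up
to renaming. Its \emph{source} is $v$ and its \emph{target} is $u$. It
\emph{acts} on closed terms as the partial map $\rho v\mapsto\rho u$, where
$\rho$ ranges over closed substitutions.

For two flows written with no common variable, the \emph{product}
$(u\flow v)(u'\flow v')$ is $\theta u\flow\theta v'$ if $v$ and $u'$ have an
MGU $\theta$, and is undefined otherwise.
\end{defi}

\begin{lem}[products and actions]\label{lem:action}
A product of flows $f_m\cdots f_1$ is defined if and only if
$f_m(\cdots f_1(w)\cdots)$ is defined for some closed term $w$.
\end{lem}

\begin{proof}
The composite of the actions of $u'\flow v'$ and then $u\flow v$ consists of
the pairs $\rho v'\mapsto\rho u$, where $\rho$ is a closed unifier of $v$ and
$u'$. These $\rho$ are the closed instances of the MGU. So the composite is
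the action of the product when the product is defined, and is empty otherwise.
No flow has an empty action, and the claim follows by induction on $m$.
\end{proof}

\subsection{Wirings}

\begin{defi}[wirings]
A \emph{wiring} is a finite formal $\mathbb C$-linear combination of flows.
The product is extended bilinearly, with undefined products counted as $0$. A
wiring $F$ is \emph{nilpotent} if $F^m=0$ for some $m$.

A sum of distinct flows is \emph{isometric} if no two of its sources, and no
two of its targets, are unifiable once their variables are renamed apart.
\end{defi}

\section{Words, Observations and Acceptance}\label{sec:words}

\subsection{Representing Data and Programs}

\begin{nota}
We fix a finite alphabet $\Sigma$ of constants and a constant
$\star\notin\Sigma$, and set $\Gamma=\Sigma\cup\{\star\}$. The two
\emph{direction} constants $\mathtt r$ and $\mathtt l$ are identified with
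$+1$ and $-1$. We also fix infinite sets of \emph{position constants} and of
\emph{state constants}.

A word $W=c_1\dots c_n$ over $\Sigma$, with $n\geq0$, is read on a circle: we
put $c_0=\star$ and take indices in $\Z_{n+1}$, the integers modulo $n+1$.
\end{nota}

\begin{defi}[word representation]
Given distinct position constants $\mathtt p_0,\dots,\mathtt p_n$, the word
$W$ is \emph{represented} by
\[
\overline W=\sum_{i\in\Z_{n+1}}\ \sum_{d=\pm1}\
(c_{i+d}\p(-d)\p x)\p(\mathtt p_{i+d}\p y)\ \flow\
(c_i\p d\p x)\p(\mathtt p_i\p y).
\]
\end{defi}

\begin{defi}[observations]\label{def:obs}
An \emph{$\mathfrak S$-observation}, or just \emph{observation}, is a finite
sum of distinct flows of the form
\[
(c'\p d'\p\mathtt q')\p(x_1\p\cdots\p x_k\p y)\ \flow\
(c\p d\p\mathtt q)\p(x_{\sigma(1)}\p\cdots\p x_{\sigma(k)}\p y).
\]
Here $c,c'\in\Gamma$, the symbols $d,d'$ are directions, $\mathtt q,\mathtt q'$
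are state constants, and $\sigma\in\mathfrak S_k$. The integer $k$ may vary
from flow to flow.\footnote{This is the explicit form given in~\cite{AB18},
with $\star$ allowed as a letter, as it is in the algebra
$\Sigma_{\mathtt{lr}}$ through which observations are defined there. Without
$\star$, every observation would accept the empty word.}
\end{defi}

\begin{rem}\label{rem:iso}
Call $h$ the \emph{header} of the term $h\p u$. Two sources, or two targets,
of an observation unify after renaming exactly when their headers are equal.
So an observation is isometric if and only if its sources have pairwise
distinct headers and its targets have pairwise distinct headers.
\end{rem}

\subsection{Independence from Representations: the Computation Graph}

Let $\phi$ be an observation. Fix an integer $N\geq1$ that bounds every $k$ in
$\phi$, and a non-empty finite set $Q$ of state constants containing those of
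$\phi$.

\begin{defi}[computation graph]
For closed terms $w,w'$, write $w\leadsto w'$ if $w'=f(g(w))$ for a flow $g$
of $\overline W$ and a flow $f$ of $\phi$. The \emph{computation graph}
$G(\phi,W)$ is the restriction of $\leadsto$ to the terms
\[
(c\p d\p\mathtt q)\p(\mathtt p_{i_1}\p\cdots\p\mathtt p_{i_N}\p\star),
\qquad c\in\Gamma,\quad d=\pm1,\quad \mathtt q\in Q,\quad
i_1,\dots,i_N\in\Z_{n+1}.
\]
\end{defi}

\begin{lem}[nilpotency and cycles]\label{lem:graph}
The wiring $\phi\overline W$ is nilpotent if and only if $G(\phi,W)$ is
acyclic.
\end{lem}

\begin{proof}
Let $m\geq1$. All coefficients are positive, so nothing cancels when
$(\phi\overline W)^m$ is expanded. By Lemma~\ref{lem:action}, this power is
non-zero exactly when there are closed terms $w_0\leadsto\cdots\leadsto w_m$.
We show that they can then be chosen in $G(\phi,W)$.

Each of them is uniquely written $h\p(b_1\p\cdots\p b_\ell\p b)$, where $h$ is
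the header of a vertex, $\ell\geq0$, and $b$ is not of the form $u\p v$. Turn
it into a vertex as follows: truncate the list $b_1,\dots,b_\ell$ to length
$N$, or pad it with $\mathtt p_0$; replace each entry outside
$\{\mathtt p_0,\dots,\mathtt p_n\}$ by $\mathtt p_0$; replace $b$ by $\star$.
When a flow of $\overline W$ applies, it involves only $h$ and $b_1$, and
$b_1$ is one of the $\mathtt p_i$ before and after. When a flow of $\phi$
applies, it rewrites $h$ and permutes the first $k\leq\min(\ell,N)$ entries.
So the transformation preserves $\leadsto$.

Hence $(\phi\overline W)^m\neq0$ exactly when $G(\phi,W)$ has a walk of length
$m$. A finite graph has walks of every length exactly when it has a cycle.
\end{proof}

Changing the position constants only renames the vertices of $G(\phi,W)$. This
gives the following.

\begin{cor}[independence]
The nilpotency of $\phi\overline W$ does not depend on
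$\mathtt p_0,\dots,\mathtt p_n$. The \emph{language}
$\lang(\phi)=\{W\in\Sigma^*\mid\phi\overline W\text{ is nilpotent}\}$ is
therefore well defined.
\end{cor}

\section{Observations and Logarithmic Space}\label{sec:space}

We use the Immerman--Szelepcs\'enyi theorem~\cite{Imm88,Sze88}: a language is
in \NLogspace{} if and only if its complement is, that is,
$\NLogspace=\coNLogspace$.

\subsection{Soundness: Searching for a Cycle}

\begin{thm}[soundness]\label{thm:sound}
For every observation $\phi$, the language $\lang(\phi)$ is in \NLogspace. If
$\phi$ is isometric, it is in \Logspace.
\end{thm}

\begin{proof}
The graph $G(\phi,W)$ has $D=2|\Gamma||Q|(n+1)^N$ vertices. By
Lemma~\ref{lem:graph}, $W\notin\lang(\phi)$ exactly when it has a walk of
length $D$. A vertex, stored as $(c,d,\mathtt q,i_1,\dots,i_N)$, and a counter
up to $D$ take $O(\log n)$ bits. To follow an edge, check that $c=c_{i_1}$,
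replace $(c,d,i_1)$ by $(c_{i_1+d},-d,i_1+d)$, and apply an entry of the fixed
table $\phi$.

Guessing the walk shows that $\lang(\phi)\in\coNLogspace=\NLogspace$. If
$\phi$ is isometric, every vertex has at most one successor by
Remark~\ref{rem:iso}. We then try the starting vertices in turn and follow
each for at most $D$ steps.
\end{proof}

\subsection{Completeness: Erasing First, Reversing Afterwards}

We go through a simple kind of pointer machine. It differs from the one
in~\cite{AB18} in that it moves and reads all its pointers at once. Like
$\phi\overline W$, it moves first and changes state second.

\begin{defi}[pointer machine]
A \emph{machine} $M$ with $N\geq1$ pointers consists of a finite set $S$ of
states, a \emph{move} $e_s\in\Z^N$ for each state $s$, and a set of
\emph{transitions} $s\xrightarrow{a}t$, where $s,t\in S$ and $a\in\Gamma^N$.

It is \emph{deterministic} if each relation $\xrightarrow{a}$ is a partial
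function on $S$, and \emph{reversible} if each is a partial injection.
\end{defi}

\begin{defi}[runs and acceptance]
A \emph{configuration} on the input $W$ is a pair $(s,i)$ with $s\in S$ and
$i=(i_1,\dots,i_N)\in\Z_{n+1}^N$. Put $W[i]=(c_{i_1},\dots,c_{i_N})$. The
\emph{steps} of $M$ are
\begin{equation}\label{eq:step}
(s,\,i-e_s)\to(t,\,i)
\qquad\text{for every $i$ and every transition } s\xrightarrow{W[i]}t.
\end{equation}
A \emph{run} is a sequence of consecutive steps, starting from any
configuration. The language $\lang(M)$ is the set of words on which $M$ has no
infinite run.
\end{defi}

We first build a machine without caring about reversibility, then make it
reversible, and finally write it as an observation.

\begin{prop}[from Turing machines to pointers]\label{prop:machine}
Every $L\in\coNLogspace$ is the language of a machine. If $L\in\Logspace$, the
machine can be chosen deterministic.
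\end{prop}

\begin{proof}
A pointer is a register holding an element of $\Z_{n+1}$. We can add a
constant to it, and we can test it for $0$ by looking for $\star$. So we may
describe a machine by a program that uses pointers and finitely many variables
of finite range. A state is a program point together with the values of these
variables, and its move is $0$ unless the instruction adds to a pointer.

Let $T$ be a logarithmic-space Turing machine that accepts the complement of
$L$, deterministic if $L\in\Logspace$, with a read-only input and one work
tape. By grouping cells, we may assume that its work alphabet is
$\{0,1\}^\kappa$, with blank $0^\kappa$, and that it visits at most
$1+\lfloor\log_2(n+1)\rfloor$ work cells.

\emph{Simulating a step.}
The state of $T$ and the scanned work symbol are finite variables. The input
head is a pointer, with one extra bit to tell which end marker $\star$ stands
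for. On each of the $\kappa$ tracks, the bits to the left of the work head
form a binary number, whose least significant bit is next to the head. So do
the bits to its right. These $2\kappa$ numbers are at most $n$, and we keep
each in a pointer.

To move the work head, we push a bit $b$ onto each number $X$ on one side, and
pop a bit $b$ from each number $X$ on the other side. We use a spare pointer
$Z$, equal to $0$ before and after:
\[
\begin{array}{ll}
\text{push:} & \textbf{while } X\neq0\ \{X:=X-1;\ Z:=Z+2\};\quad Z:=Z+b;\\[2pt]
\text{pop:} & b:=0;\quad
  \textbf{while } X\neq0\ \{X:=X-1;\ Z:=Z+b;\ b:=1-b\};\\[2pt]
\text{then, in both cases:} &
  \textbf{while } Z\neq0\ \{Z:=Z-1;\ X:=X+1\}.
\end{array}
\]
Each loop decrements its guard once per round. So this code terminates from
any point and with any values, meaningful or not.

\emph{The program.}
Choose a constant $K$ such that $T$ can reach at most $H=K(n+1)^K$
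configurations on any input of length $n$. A \emph{clock} with values
$0,\dots,H-1$ is made of $K$ further pointers, used as digits in base $n+1$,
and a finite variable as leading digit. It is incremented by propagating a
carry. The machine $M$ is the following program.
\begin{enumerate}
\item Decrement each pointer until it is $0$, and reset the finite variables.
  This sets up the initial configuration of $T$, with the clock at $0$.
\item If the state of $T$ is accepting, go to~(1).
\item Increment the clock, and halt if it overflows.
\item Simulate a step of $T$ and go to~(2), or halt if $T$ has no step.
\end{enumerate}
It is deterministic if $T$ is.

If $T$ accepts $W$, it can do so in fewer than $H$ steps. Then $M$ can return
to~(1) forever.

Conversely, take an infinite run of $M$ from any configuration. Each line
terminates, and the clock prevents lines (2)--(4) from repeating forever on
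their own. So the run executes~(1) in full and later returns to~(1). In
between, it simulates $T$ correctly from its initial configuration to an
accepting state. Thus $T$ accepts $W$. We conclude that $\lang(M)=L$.
\end{proof}

The next lemma holds the whole treatment of reversibility. The new machine
walks around the configuration graph of the old one, following edges forwards
and backwards, and can stop only where the old one stops.

\begin{lem}[tour]\label{lem:tour}
For every deterministic machine $M$ there is a reversible machine $M^\circ$,
with the same pointers and twice as many states, such that
$\lang(M^\circ)=\lang(M)$.
\end{lem}

\begin{proof}
For each state $s$ of $M$, take a state $s^+$ with move $e_s$ and a state
$s^-$ with move $-e_s$. For each $a\in\Gamma^N$ and $t\in S$, list as
$s_1,\dots,s_r$ the states $s$ with $s\xrightarrow{a}t$, and give $M^\circ$
the transitions
\[
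t^-\xrightarrow{a}s_1^-,\qquad
s_1^+\xrightarrow{a}s_2^-,\qquad\dots,\qquad
s_{r-1}^+\xrightarrow{a}s_r^-,\qquad
s_r^+\xrightarrow{a}t^+ .
\]
For $r=0$ this means $t^-\xrightarrow{a}t^+$. For a fixed $a$, the lists of
different states $t$ are disjoint, because $M$ is deterministic. So each state
of $M^\circ$ occurs at most once on each side of $\xrightarrow{a}$, and
$M^\circ$ is reversible.

Fix $W$. For a configuration $v=(t,i)$ of $M$, put $v^+=(t^+,i)$ and
$v^-=(t^-,i+e_t)$. This names each configuration of $M^\circ$ exactly once.
Taking $a=W[i]$ above, the predecessors of $v$ are the configurations
$u_j=(s_j,i-e_{s_j})$, and $u_j^-=(s_j^-,i)$. By~\eqref{eq:step}, the steps of
$M^\circ$ are therefore exactly the following, as $v$ varies:
\begin{equation}\label{eq:tour}
v^-\to u_1^-,\qquad u_1^+\to u_2^-,\qquad\dots,\qquad
u_{r-1}^+\to u_r^-,\qquad u_r^+\to v^+ ,
\end{equation}
or $v^-\to v^+$ when $r=0$. In particular, the only configurations of
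$M^\circ$ without a successor are the $z^+$ such that $z$ has no successor in
$M$.

\emph{Suppose that $M$ has an infinite run.} Let $Y\neq\varnothing$ be the set
of configurations from which $M$ runs forever. It is closed under predecessors
and, by determinism, under successors. By~\eqref{eq:tour}, each element of
$\{v^+,v^-\mid v\in Y\}$ has a successor in that set. So $M^\circ$ has an
infinite run.

\emph{Suppose that $M$ has none.} Its configuration graph is then finite and
acyclic. By induction on the length of the longest run ending in $v$, we have
$v^-\to^*v^+$, through
\[
v^-\to u_1^-\to^*u_1^+\to u_2^-\to^*\cdots\to^*u_r^+\to v^+ .
\]
The same chain shows that $u^+\to^*v^+$ whenever $u\to v$. So from $v^-$ or
$v^+$, the machine $M^\circ$ reaches $z^+$, where $z$ is the configuration in
which $M$ halts when started from $v$. There $M^\circ$ halts too. Being
deterministic, it has no infinite run.
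\end{proof}

An observation sees only the letter under its first pointer, so it has to
remember the other letters. In an arbitrary configuration this memory may be
wrong. We let the word check it, by making sure that every pointer moves.

\begin{prop}[from pointers to observations]\label{prop:obs}
For every machine $M$ there is an observation $\phi$ with
$\lang(\phi)=\lang(M)$. If $M$ is reversible, $\phi$ can be chosen isometric.
\end{prop}

\begin{proof}
Write each $e_s$ as a sum of signed unit vectors in which every coordinate
occurs, adding opposite pairs where needed. Replace $s$ by a chain of states
that make these moves, each linked to the next by all labels $a$. Transitions
into $s$ now enter the first state of the chain, and transitions out of $s$
leave the last. This preserves the language and reversibility. Now each state
$s$ moves a single pointer $j_s$ by $d_s=\pm1$, and
\begin{itemize}
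\item[$(*)$] along any infinite sequence of consecutive transitions, whatever
  their labels, every pointer is moved infinitely often.
\end{itemize}

For $s\in S$, $a\in\Gamma^N$ and $d=\pm1$, put $j=j_s$ and
\[
\tau(s,a,d)=(a_j\p d\p\mathtt q)\p
(x_j\p x_1\p\cdots\p x_{j-1}\p x_{j+1}\p\cdots\p x_N\p y),
\]
where $\mathtt q$ is a state constant that names the tuple
$(s,a_1,\dots,a_{j-1},a_{j+1},\dots,a_N)$. Define
\[
\phi=\sum_{s\xrightarrow{a}t}\ \tau(t,a,d_t)\flow\tau(s,a,-d_s).
\]
Up to renaming, these flows have the form of Definition~\ref{def:obs}. The
header of $\tau(s,a,d)$ determines $s$ and $a$, so the flows are distinct. If
$M$ is reversible, a transition is determined by $(s,a)$ and also by $(t,a)$,
so $\phi$ is isometric by Remark~\ref{rem:iso}.

Let $\langle s,a,i\rangle$ be the vertex of $G(\phi,W)$ obtained from
$\tau(s,a,d_s)$ by substituting $\mathtt p_{i_1},\dots,\mathtt p_{i_N},\star$
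for $x_1,\dots,x_N,y$. Its successors are found by applying $\overline W$ and
then $\phi$. With $j=j_s$, there is none if $a_j\neq c_{i_j}$. Otherwise they
are the vertices
\[
\langle t,\,a',\,i+e_s\rangle\quad\text{with}\quad s\xrightarrow{a'}t,
\]
where $a'$ is $a$ with its $j$-th letter replaced by $c_{i_j+d_s}$. So the
vertices $\langle s,W[i],i\rangle$ form a copy of the configuration graph of
$M$.

Every cycle of $G(\phi,W)$ lies in this copy. Indeed, a vertex on a cycle is
an instance of a target of $\phi$, so it is some $\langle s,a,i\rangle$. Fix a
pointer $j$ and follow the cycle. By $(*)$, that pointer is eventually moved.
Until then $a_j$ and $i_j$ do not change, and the move requires
$a_j=c_{i_j}$. Hence $a=W[i]$.

So $G(\phi,W)$ has a cycle exactly when $M$ has an infinite run on $W$, and
Lemma~\ref{lem:graph} gives $\lang(\phi)=\lang(M)$.
\end{proof}

\begin{thm}[completeness]\label{thm:complete}
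Every $L\in\NLogspace$ is the language of an observation. Every
$L\in\Logspace$ is the language of an isometric observation.
\end{thm}

\begin{proof}
If $L\in\NLogspace=\coNLogspace$, apply Proposition~\ref{prop:machine} and
then Proposition~\ref{prop:obs}. If $L\in\Logspace$, apply
Lemma~\ref{lem:tour} between the two.
\end{proof}

\begin{rem}\label{rem:IS}
With no external theorem, the proofs above show that isometric observations
recognize exactly \Logspace{} and that observations recognize exactly
\coNLogspace. The statement with \NLogspace{} is thus equivalent to the
Immerman--Szelepcs\'enyi theorem, which serves only to rename the class.
\end{rem}

\section*{Conclusion}

\subsection*{Related Works}
The framework and the statements of Theorems~\ref{thm:sound}
and~\ref{thm:complete} are those of Aubert and Bagnol~\cite{AB18}, who build
on Girard~\cite{Gir95,Gir12}. Our soundness algorithm is essentially theirs,
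in the graph form given by Aubert, Bagnol, Pistone and Seiller~\cite{ABPS14}.
In~\cite{AB18}, independence from representations is derived from a more
general result on normative pairs of algebras. We neither need nor reprove
that result.

The programming devices are also known. Storing a work tape in head positions
goes back to Hartmanis~\cite{Har72}. A clock made of extra heads appears in
Aubert and Seiller~\cite{AS16b}. Looping by restarting, and remembering
letters in the state, are used in~\cite{AS16a,AS16b,AB18}. The
characterizations of \Logspace{} in~\cite{AS16b,ABPS14} rest on determinism
and do not ask for reversibility, so they do not give the isometric statement.

The traversal of a computation tree is due to Sipser~\cite{Sip80}. Cook and
McKenzie~\cite{CM87} relate such tours to permutations and to acyclicity. They
were used to obtain reversibility by Lange, McKenzie and Tapp~\cite{LMT00} for
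Turing machines, by Kondacs and Watrous~\cite{KW97} for finite automata, by
Morita~\cite{Mor13} for multi-head automata, and by Kunc and
Okhotin~\cite{KO20} for graph-walking automata. The transition table of
Lemma~\ref{lem:tour} is the state-doubling construction of~\cite{KW97,KO20},
adapted to our machines. These simulations concern acceptance from an initial
configuration, whereas nilpotency also sees the unreachable part of the graph.
What we add is to apply the tour to the whole graph, after the clock and the
restart are in place, together with the device $(*)$ that excludes cycles with
wrongly remembered letters.

\subsection*{Future Directions}
Lemma~\ref{lem:tour} and Proposition~\ref{prop:obs} use no extra pointer, but
the clock does. Seiller~\cite{Sei18} matches permutations of $N$ elements with
$N$-head automata in a model with a different acceptance condition. It would
be interesting to know whether nilpotency allows an equally exact
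correspondence for isometric observations, or whether halting from every
configuration has an unavoidable cost in pointers.

\end{document}
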